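\documentclass[]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks

\newtheorem*{proposition*}{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem*{tensortheorem*}{Tensor Theorem}
\newtheorem*{corollary*}{Corollary}

\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\ep{\varepsilon}
\def\ph{\varphi}
\def\p{\partial}
\let\on=\operatorname
\def\Diff{\on{Diff}}
\def\Dens{\on{Dens}}
\def\Prob{\on{Prob}}
\def\supp{\on{supp}}
\def\R{{\mathbb R}}
\def\cP{{\mathcal P}}
\def\FR{G^{\on{FR}}}
\newcommand{\step}[1]{\medskip\noindent\textup{(#1)}\ }

\begin{document}
\title[Uniqueness of the Fisher--Rao metric without regularity]
{Uniqueness of the Fisher--Rao metric without regularity assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fisher--Rao metric; invariant tensor fields; automatic continuity; manifolds with corners}
\subjclass[2020]{Primary 58B20, 58D15}

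\begin{abstract}
On a compact connected manifold of dimension $m\ge2$, with or without boundary, every diffeomorphism invariant field of inner products on the space of smooth positive probability densities is a multiple of the Fisher--Rao metric. No continuity is assumed. More generally, we find all invariant bilinear forms when the manifold has corners. On closed manifolds we also determine the invariant symmetric tensor fields, and the bounded invariant tensor fields, of every order.
\end{abstract}

\maketitle

\subsection*{Introduction}
Chentsov \cite{Cen1982} characterized Fisher's information metric on finite sample spaces by its invariance. For general sample spaces, invariance under sufficient statistics is treated in \cite{AJLS2015}, and for tensors of higher order in \cite{SAJL2017}. Bauer, Bruveris and Michor \cite{BBM2016} showed that on a closed connected manifold $M$ of dimension at least two, diffeomorphisms suffice: a \emph{smooth} invariant metric on the space $\Prob(M)$ of smooth positive probability densities is proportional to the Fisher--Rao metric. Their proof rests on the Schwartz kernel theorem and thus on continuity. The corresponding question for manifolds with boundary is listed as open by Khesin, Misio{\l}ek and Modin \cite[Remark 5.11]{KMM2024}.

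We remove the regularity assumption altogether, and we allow boundary and corners. A \emph{vertex} is a corner of maximal codimension.

\begin{theorem*}
Let $M$ be a compact connected manifold with corners of dimension $m\ge2$, with set of vertices $V$. Let an inner product $G_\mu$ be given on each tangent space of $\Prob(M)$. If $G$ is invariant under the diffeomorphisms isotopic to the identity, then
\[
G_\mu(\al,\be)=C\int_M\frac\al\mu\frac\be\mu\,\mu+\sum_{v,w\in V}C_{vw}\,\frac\al\mu(v)\,\frac\be\mu(w)
\]
with a constant $C>0$ and a constant positive semidefinite matrix $(C_{vw})$. In particular, if $M$ is closed or has smooth boundary, then $G$ is a multiple of the Fisher--Rao metric.
\end{theorem*}

This follows from the Main Theorem below, which lists all invariant bilinear forms, continuous or not. For closed $M$ we then treat tensor fields of any order $n$. Symmetric ones, and all those with $n\le m$, are of the type found in \cite{SAJL2017}, again without any continuity. This characterizes the Amari--Chentsov tensor and the $\al$-connections. We also classify the bounded invariant tensor fields of all orders. For $n<2m$ they are generated by two elementary families of integrals, and the bound $2m$ is sharp.

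Bounded invariant tensor fields on manifolds with corners are the subject of Michor's workshop report \cite{Mic2018}. To our knowledge, the idea of integrating differential forms built from the functions $\al/\mu$ over the strata of $M$ comes from that project; we use none of the report's claims. Janssens and Wang \cite{JW2026} classify the invariant bilinear forms on the Poisson algebra of $S^2$, assuming continuity except on the subalgebra of polynomials. For $m=2$, the invariant differential operators occurring below were studied by Mathieu \cite{Mat1995}, who proved that they form finite-dimensional spaces.

Our proof makes one argument of the form a coordinate function. What remains is a linear functional with many symmetries, and an identity of Meisters \cite{Mei1971} lets us differentiate these symmetries without continuity. Etingof and Schedler \cite{ES2011} use evaluation on a coordinate function in a similar way, for symmetric differential operators on symplectic manifolds.

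\subsection*{Densities on manifolds with corners}
Let $M$ be a connected manifold with corners of dimension $m\ge2$, not necessarily orientable, and compact unless stated otherwise. Each point $p$ is the center of a chart with image $(-a,a)^d\times[0,a)^{m-d}$. The number $d=d(p)$ does not depend on the chart, and we call $x_1,\dots,x_d$ the \emph{free} coordinates. The \emph{strata} are the connected components of the level sets of $d$. Those with $d=0$ are the vertices and those with $d=1$ are the \emph{edges}. We fix an orientation of each edge. The group $\Diff_0(M)$ of diffeomorphisms smoothly isotopic to the identity preserves each vertex and each oriented edge.

Let $\Dens_+(M)$ be the space of smooth positive densities and $\Prob(M)$ the subspace where $\mu(M)=1$. Their tangent vectors are the smooth densities, respectively those of integral zero. By a \emph{tensor field of order $n$} we mean an arbitrary family of $n$-linear forms $G_\mu$ on the tangent spaces. It is \emph{invariant} if
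\[
G_{\ph^*\mu}(\ph^*\al_1,\dots,\ph^*\al_n)=G_\mu(\al_1,\dots,\al_n)\qquad\text{for all }\ph\in\Diff_0(M),
\]
and \emph{bounded} if each $G_\mu$ is continuous in the $C^\infty$-topology.

We use Moser's theorem for compact connected manifolds with corners \cite{BMPR2018}: if $\mu_0,\mu_1\in\Dens_+(M)$ have the same mass, then $\ph^*\mu_1=\mu_0$ for some $\ph\in\Diff_0(M)$. (The diffeomorphism is constructed there as the endpoint of an isotopy.)

\subsection*{The Fisher--Rao metric and the boundary forms}
Write $f=\al/\mu$ and $g=\be/\mu$. For each vertex $v$ and each edge $\ga$ the following tensor fields are invariant:
\[
\FR(\al,\be)=\int_M fg\,\mu,\quad \ell_0(\al)=\int_Mf\mu,\quad \ell_v(\al)=f(v),\quad E_\ga(\al,\be)=\int_\ga g\,df.
\]
If $m=2$, order the two sides meeting at $v$, take a chart $(x,y)$ at $v$ respecting this order, write $\mu=\rho\,|dx\,dy|$, and put
\[
K_v(\al,\be)=\frac{\p_xf\,\p_yg}{\rho}(v),\qquad K_v^t(\al,\be)=K_v(\be,\al).
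\]
A change between two such charts has diagonal derivative at $v$. So $K_v$ is well defined and invariant.

\begin{maintheorem*}
Let $M$ be a compact connected manifold with corners of dimension $m\ge2$. The invariant tensor fields of order two on $\Dens_+(M)$, with no regularity assumed, are exactly
\[
G=C\,\FR+\sum_{a,b\in\{0\}\cup V}C_{ab}\,\ell_a\otimes\ell_b+\sum_{\ga}C_\ga E_\ga+\sum_{v\in V}\big(C'_vK_v+C''_vK_v^t\big),
\]
where the coefficients are arbitrary functions of $\mu(M)$ and the last sum occurs only for $m=2$. In particular, they are all bounded.
\end{maintheorem*}

If $M$ is closed or has smooth boundary, only $\FR$ and $\ell_0\otimes\ell_0$ remain, together with one skew form for each boundary circle when $m=2$.

To deduce the theorem of the introduction, extend $G$ to $\Dens_+(M)$ by pulling it back along the equivariant map $\mu\mapsto\mu/\mu(M)$. The form $E_\ga+E_\ga^t=\int_\ga d(fg)$ is a combination of the $\ell_v\otimes\ell_v$. So on $\Prob(M)$ we get
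\[
G_\mu(\al,\al)=C\int_Mf^2\mu+\sum_{v,w}C_{vw}f(v)f(w)+\sum_v c_vK_v(\al,\al)
\]
with $(C_{vw})$ symmetric. The $1$-jets of $f$ at the vertices can be prescribed while $\int f\mu=0$ and $\int f^2\mu$ is arbitrarily small. Positivity therefore forces $c_v=0$ and $(C_{vw})\ge0$. Functions supported in the interior give $C>0$.

\subsection*{Tensor fields of higher order}
In this section $M$ is closed, and $f_i=\al_i/\mu$. A tensor field is of \emph{Chentsov type} if it is a linear combination, with coefficients depending on $\mu(M)$, of the products
\[
\prod_{S\in\pi}\int_M\Big(\prod_{i\in S}f_i\Big)\mu,\qquad\pi\text{ a partition of }\{1,\dots,n\}.
\]
To describe the other invariants, let $\Sigma_n=\{\xi\in(\R^m)^n:\sum_i\xi_i=0\}$. For an integer $w\ge0$, the \emph{weight}, let $\cP_n^w$ be the space of polynomials $P$ on $\Sigma_n$ such that $P(A\xi_1,\dots,A\xi_n)=(\det A)^wP(\xi)$ for all $m\times m$ matrices $A$, and
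\begin{equation}\tag{$*$}
\sum_{i=1}^n(z\cdot\xi_i)\,P(\xi_1,\dots,\xi_i+\eta,\dots,\xi_n)=0
\quad\text{if }z\cdot\eta=0\text{ and }\eta+\sum_i\xi_i=0.
\end{equation}
These polynomials have degree $mw$, so $\cP_n^w$ is given by a finite linear system. Regarding $P$ as a polynomial in $\xi_1,\dots,\xi_{n-1}$, let $D_P$ be the $(n-1)$-linear differential operator with constant coefficients such that
\[
D_P(e^{\xi_1\cdot x},\dots,e^{\xi_{n-1}\cdot x})=P(\xi)\,e^{(\xi_1+\dots+\xi_{n-1})\cdot x}.
\]
Assume that $w$ is even or that $M$ is oriented. We show in step (8) that $D_P$ is the same in all charts with $\mu=|dx|$, taken positively oriented if $w$ is odd. Hence
\[
I_P(\al_1,\dots,\al_n)=\int_MD_P(f_1,\dots,f_{n-1})\,f_n\,\mu
\]
is a bounded invariant tensor field. We write $\{f_1,\dots,f_m\}=\det(\p_jf_i)$ in such charts.

\begin{tensortheorem*}
Let $M$ be closed and connected, of dimension $m\ge2$, and let $G$ be an invariant tensor field of order $n$ on $\Dens_+(M)$.
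\begin{enumerate}
\item[(a)] Suppose that the first $n-1$ arguments can be divided into at most $m-1$ groups, in each of which $G$ is symmetric. Then $G$ is of Chentsov type. This applies to all symmetric $G$ and to all $G$ with $n\le m$, without any regularity assumption.
\item[(b)] If $G$ is bounded, it is a linear combination, with coefficients depending on $\mu(M)$, of products $\prod_{S\in\pi}I_{P_S}((\al_i)_{i\in S})$, where $\pi$ is a partition of $\{1,\dots,n\}$ and $P_S\in\cP_{|S|}^{w_S}$. Only even weights occur if $M$ is not orientable. Moreover, $\cP_n^w=0$ for $w>\binom{n-1}2$.
\item[(c)] If $n<2m$, the only factors needed in \textup{(b)} are, up to renumbering,
\[
\int_Mf_1\cdots f_k\,\mu\quad\text{and, for orientable $M$,}\quad\int_Mf_{m+1}\cdots f_k\;df_1\wedge\dots\wedge df_m.
\]
For every $n\ge2m$ these do not suffice: they do not generate the $\Diff(M)$-invariant tensor field
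\[
N=\int_M\{f_1,\dots,f_m\}\{f_{m+1},\dots,f_{2m}\}\,f_{2m+1}\cdots f_n\,\mu.
\]
\end{enumerate}
\end{tensortheorem*}

We do not know whether boundedness is automatic in the cases not covered by (a).

A torsion-free connection on $\Prob(M)$ differs from the flat affine one by a family of symmetric bilinear maps $\Gamma_\mu$ on the tangent spaces. Diffeomorphisms act affinely, so the connection is invariant exactly when $\Gamma$ is equivariant. We assume no regularity of $\Gamma$.

\begin{corollary*}
Let $M$ be closed and connected, $m\ge2$. Every invariant tensor field of order three on $\Prob(M)$ that is symmetric in two arguments is a multiple of the Amari--Chentsov tensor $\int_Mf_1f_2f_3\,\mu$. The invariant torsion-free connections on $\Prob(M)$ are exactly the $\al$-connections
\[
\Gamma_\mu(f\mu,g\mu)=c\,\Big(fg-\int_Mfg\,\mu\Big)\mu,\qquad c\in\R.
\]
\end{corollary*}

Indeed, pull the tensor field back to $\Dens_+(M)$ and apply (a). Partitions with a one-element block contribute nothing on $\Prob(M)$. For the second statement, apply the first to $\FR(\Gamma(\al_1,\al_2),\al_3)$.

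\subsection*{Proof of the Main Theorem}
Fix a positive density $\mu$ and identify $\al$ with $f=\al/\mu$. For open $U\subseteq M$, let $H(U)$ be the group of endpoints of $\mu$-preserving isotopies that start at the identity and have compact support in $U$. By Moser's theorem, two invariant tensor fields that agree at $\mu$ agree at all densities of the same mass. So it suffices to prove the following statement, in which $M$ need not be compact.

\begin{proposition*}
Every $H(M)$-invariant bilinear form $B$ on $C_c^\infty(M)$ is given by the formula of the Main Theorem with constant coefficients.
\end{proposition*}

\step{1} {\em Let $X$ be a vector field on an open set $W$, tangent to the strata, with local flow $\ph_t$. Let $\lambda\in\R$ and $U_tg=e^{\lambda t}g\circ\ph_t$. Let $L$ be a linear functional on $C_c^\infty(W)$. Suppose that for each compact $K\subset W$ there is $t_K>0$ such that $L(U_tg)=L(g)$ whenever $\supp g\subseteq K$ and $|t|<t_K$. Then $L(Xg+\lambda g)=0$ for all $g\in C_c^\infty(W)$.}

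Let $\tau_a$ denote translation by $a$ on $\R$. Meisters' identity \cite{Mei1971} says that
\[
\delta'=(\tau_1-1)S_1+(\tau_{\sqrt2}-1)S_2
\]
for some compactly supported distributions $S_1,S_2$. Here is a proof. Since $|e^{2\pi ik\sqrt2}-1|\ge c/|k|$ for integers $k\ne0$, Fourier series give a distribution $s$ on $\R/\mathbb Z$ with $(\tau_{\sqrt2}-1)s=\delta'$. Choose a compactly supported $S_2$ whose periodization is $s$. Then $R=\delta'-(\tau_{\sqrt2}-1)S_2$ has periodization zero. So $S_1=-\sum_{k\ge0}\tau_kR=\sum_{k<0}\tau_kR$ has compact support, and $(\tau_1-1)S_1=R$.

Apply the identity to $t\mapsto U_{\ep t}g$. With $h_j=\langle S_j,t\mapsto U_{\ep t}g\rangle$ we obtain
\[
-\ep(Xg+\lambda g)=(U_\ep-1)h_1+(U_{\sqrt2\ep}-1)h_2.
\]
For small $\ep>0$ the $h_j$ are smooth and supported in a fixed compact neighborhood of $\supp g$. Thus $L$ annihilates the right-hand side when $\ep$ is small enough.

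\step{2} {\em Charts and vector fields.}
A \emph{box} is a chart onto $(-a,a)^d\times[0,a)^{m-d}$ in which $\mu=|dx|$. A centered chart with $\mu=\rho|dx|$ becomes a box, after shrinking, if we replace any one coordinate $x_j$ by $\int_0^{x_j}\rho\,dx_j$. Since $m\ge2$, this has two consequences.
\begin{itemize}
\item If $df(p)$ is nonzero along the stratum through $p$, then $f-f(p)$ is the free coordinate $x_1$ of a box centered at $p$.
\item At a vertex, each germ $x_ib$ with $b(0)>0$ is a coordinate of a box.
\end{itemize}
At a vertex we can write $f-f(0)=\sum x_if_i$, and each $f_i$ is a difference of positive germs. Hence every germ at a point $p$ is, up to a constant, a linear combination of first coordinates of boxes centered at $p$.

Call a vector field on a box $W$ \emph{admissible} if near each compact subset it agrees with a divergence-free field that is tangent to the strata and has compact support in $W$. Near a compact set, its flow is realized for small times by elements of $H(W)$. Let $i\ne j$, and let $h$ vanish on those of the hyperplanes $x_i=0$ and $x_j=0$ that belong to the boundary. Then $(\p_jh)\p_i-(\p_ih)\p_j$ is admissible, as one sees by cutting off $h$. The choices $h=x_j$, $x_ix_j$, $x_i^2x_j$ give the admissible fields
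\[
\p_i\quad(x_i\text{ free}),\qquad A_{ij}=x_i\p_i-x_j\p_j,\qquad A'_{ij}=x_i^2\p_i-2x_ix_j\p_j.
\]
For any germ $h$ at the center, the germ $u=\int_0^1h(\dots,sx_j,\dots)\,ds$ satisfies
\begin{equation}\tag{$**$}
x_ih=\p_j(x_ix_ju)=A_{ij}(x_iu)-A'_{ij}u.
\end{equation}

\step{3} {\em If $U$ is open and connected, every $H(U)$-invariant linear functional on $C_c^\infty(U)$ has the form $L=c_0\ell_0+\sum_{v\in V\cap U}c_v\ell_v$.}

By (1), $L$ annihilates $Xu=\on{div}(uX)$ if $X$ is admissible on a box $W\subseteq U$ and $u\in C_c^\infty(W)$. In a box with $d\ge1$, the fields tangent to the strata are generated over the smooth functions by the $\p_i$ with $i\le d$ and the $x_j\p_j=x_1\p_1-A_{1j}$ with $j>d$. By a partition of unity, $L(\on{div}Y)=0$ for every $Y$ that is tangent to the strata and compactly supported in $U\setminus V$.

It suffices to show $L(f)=0$ when $\int f\mu=0$ and $f$ vanishes at the vertices. We modify $f$ by divergences that $L$ annihilates; they have integral zero. Using ($**$) with $u$ cut off, we first make $f$ vanish near the vertices. Next we split $f$ into pieces $f'$ supported in boxes with $d\ge1$. For each non-free coordinate $x_j$ in turn, we subtract $\p_j\big(\chi(x_j)\int_0^{x_j}f'dx_j\big)$ from the piece, where $\chi$ is a cutoff equal to $1$ near $0$. This makes the piece vanish near $x_j=0$ and preserves its vanishing near the faces already treated. Now $f$ is supported in the connected manifold $U\setminus\p M$ and has integral zero. By de Rham's theorem it is the divergence of a compactly supported field there. So $L(f)=0$.

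\step{4} {\em After subtracting a combination of $\FR$ and the $\ell_a\otimes\ell_b$, we may assume that $B$ is local, meaning that $B(f,g)=0$ for disjoint supports, and that $B(1,g)=0$ for all $g$.}

The reduction to a local form follows \cite{BBM2016}. Take disjoint boxes centered at points $p\ne q$. For $f$ supported in the first and $g$ in the second, (3) applied in each argument gives
\[
B(f,g)=\sum c_{ab}(p,q)\,\ell_a(f)\ell_b(g).
\]
Here $a\in\{0\}\cup(\{p\}\cap V)$ and $b\in\{0\}\cup(\{q\}\cap V)$, and the coefficients are unique. Restricting to smaller boxes shows that $c_{00}$ is locally constant off the diagonal of $M\times M$, and that $c_{v0}(v,\cdot)$ and $c_{0v}(\cdot,v)$ are locally constant on $M\setminus\{v\}$. These sets are connected because $m\ge2$. So the $c_{ab}$ are constants. Put $c_{vv}=0$ and subtract $\sum c_{ab}\ell_a\otimes\ell_b$. By partitions of unity, the result is local.

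For a local form, $B(f,g)$ makes sense as soon as $f$ is defined near $\supp g$, and invariance persists. By (3), $B(1,\cdot)=C\ell_0+\sum c_v\ell_v$. We subtract the local form $C\FR+\sum c_v\ell_v\otimes\ell_v$.

\step{5} {\em After subtracting a combination of the $E_\ga$, we may also assume that $B(f,g)=0$ whenever $g$ vanishes near $V$.}

Consider a box with $d\ge1$ and put $L(g)=B(x_1,g)$. For $i\le d$ the flow of $\p_i$ changes $x_1$ by a constant, which does not affect $L$ by (4). The flow of $A_{1j}$ multiplies $x_1$ by $e^t$. By (1), $L$ annihilates $\p_ig$ and $(A_{1j}+1)g=\p_1(x_1g)-x_j\p_jg$. Thus
\[
L(\p_ig)=0\quad(i\le d),\qquad L(x_j\p_jg)=0\quad(j\ge2).
\]
If $d\ge2$, then $L=0$, because $g=\p_2(x_2g)-x_2\p_2g$. By (2) and a partition of unity, $B(f,g)=0$ for all $f$ and all $g$ supported in the open set $\{d\ge2\}$. For manifolds without boundary this already proves the Proposition.

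Let $d=1$ and write $x=(x_1,x')$. We now know that $L(g)=0$ if $g$ vanishes near the axis $x'=0$. If $g$ merely vanishes on the axis, then
\[
g=\sum_{j\ge2}x_j\p_ju,\qquad u=\int_0^1g(x_1,sx')\,\frac{ds}s,
\]
and cutting off $u$ in $x'$ shows that again $L(g)=0$. So $L(g)$ depends only on $g(\cdot,0)$. As it vanishes on derivatives, it is a multiple of $\int g(x_1,0)\,dx_1$.

By (2), whenever $f$ has positive derivative along an edge $\ga$ at $p\in\ga$, there is a unique number $c(f,p)$ such that $B(f,g)=c(f,p)\int_\ga g\,df$ for all $g$ supported near $p$. It is locally constant in $p$ and depends only on the germ of $df$. Let $f_0,f_1$ be two such functions. Take a short positively oriented arc in $\ga$ from $p$ to a point $q$, along which both have positive derivative. There is a function $f$ with positive derivative along the arc, equal to $f_0$ near $p$ and to $f_1$ plus a large constant near $q$. Then
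\[
c(f_0,p)=c(f,p)=c(f,q)=c(f_1,q)=c(f_1,p).
\]
So $c(f,p)$ is a constant $C_\ga$. Every germ at $p$ is a difference of two germs with positive derivative along $\ga$. Hence subtracting $\sum C_\ga E_\ga$ proves (5), and it preserves the properties in (4).

Now $B=\sum_vB_v$, where $B_v$ is an $H(M)$-invariant bilinear form on the germs at $v$ with $B_v(1,\cdot)=0$. In a box at $v$ we put $L(g)=B_v(x_1,g)$. By (1), $L$ annihilates the image of $A_{12}+1$.

\step{6} {\em If $m\ge3$, then $B_v=0$.}

Write a germ as $g=g(x_1,0)+\sum_{i\ge2}x_ig_i$. The first term equals $(A_{12}+1)u$ with $u=\int_0^1g(sx_1,0)\,ds$. For $i\ge2$ choose $j\notin\{1,i\}$. The flows of $A_{ij}$ and $A'_{ij}$ preserve $x_1$, so $L(x_ig_i)=0$ by (1) and ($**$). Thus $L=0$ in every box at $v$, and $B_v=0$ by (2).

\step{7} {\em If $m=2$, then $B_v$ is a combination of $K_v$ and $K_v^t$.}

Write $(x,y)$ for the coordinates and $A=A_{12}$. We first show, by Sternberg's classical argument, that a germ $g$ with zero Taylor series lies in the image of $A+1$. Represent $g$ by a compactly supported function on the quadrant. A cutoff that is homogeneous of degree zero gives $g=g_1+g_2$, where the $g_i$ are smooth and flat at $0$, with $\supp g_1\subseteq\{y\le2x\}$ and $\supp g_2\subseteq\{x\le2y\}$. Put
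\[
u(x,y)=\int_{-\infty}^0e^sg_1(e^sx,e^{-s}y)\,ds-\int_0^\infty e^sg_2(e^sx,e^{-s}y)\,ds.
\]
For bounded $(x,y)$, the point $(e^sx,e^{-s}y)$ has norm $O(e^{-|s|})$ on the support of either integrand. By flatness, all derivatives of the integrands decay faster than any exponential in $|s|$. So $u$ is smooth. Since $A+1$ acts on the integrands as $\p_s$, we get $(A+1)u=g$.

Next, $(A+1)x^ay^b=(a-b+1)x^ay^b$. Together with Borel's lemma, this shows that $L(g)$ depends only on the Taylor coefficients of $g$ at the monomials $x^ky^{k+1}$, $k\ge0$.

To eliminate those with $k\ge1$, consider
\[
\theta_t(x,y)=\Big(xe^{-ty},\frac{e^{ty}-1}{t}\Big),\qquad 0\le t\le1,\quad\theta_0=\on{Id}.
\]
This isotopy preserves area and both axes, so near $0$ it is generated by Hamiltonians vanishing on the axes. Cutting them off shows that $\theta=\theta_1$ is the germ of an element of $H(M)$. We have $(x+xy)\circ\theta=x$, and therefore
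\[
L(h\circ\theta)=B_v(x,h)+B_v(xy,h).
\]
Take $h=x\,b(xy)$, where $b$ is smooth with arbitrary Taylor series $\sum b_kt^k$. Both terms on the right vanish, by invariance under $(x,y)\mapsto(e^sx,e^{-s}y)$. The Taylor series of $h\circ\theta$ is
\[
\sum_{k\ge0}b_k\,x^{k+1}y^kF_k(y),\qquad F_k(y)=e^{-y}\Big(\frac{1-e^{-y}}y\Big)^k.
\]
The coefficient of $y^2$ in $F_k$ is positive, since all Taylor coefficients of $F_k(-y)$ are. So the coefficients of $h\circ\theta$ at $x^{k+1}y^{k+2}$, $k\ge0$, can be prescribed arbitrarily, while its coefficient at $y$ is zero. Consequently $L(g)$ depends only on $\p_yg(0)$.

By (2), $B_v(f,g)=0$ for all $f$ whenever $dg(v)=0$. In particular $B_v(\cdot,1)=0$, so the same argument applies to the transpose of $B_v$. Thus $B_v$ is a bilinear form in $df(v)$ and $dg(v)$. Scaling gives $B_v(x,x)=B_v(y,y)=0$. This proves (7), the Proposition, and the Main Theorem. \qed

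\subsection*{Proof of the Tensor Theorem}
Again we fix $\mu$ and, by Moser's theorem, consider an $H(M)$-invariant $n$-linear form on $C^\infty(M)$.

\step{8} {\em A polynomial $P$ on $\Sigma_n$ satisfies \textup{($*$)} if and only if $D_P$ commutes with all divergence-free vector fields. In that case $P\in\cP_n:=\bigoplus_w\cP_n^w$. For $P\in\cP_n^w$, a coordinate change with Jacobian $\pm1$ multiplies $D_P$ by $(\pm1)^w$.}

At each point, the expression
\[
\sum_{i<n}D_P(f_1,\dots,Xf_i,\dots,f_{n-1})-XD_P(f_1,\dots,f_{n-1})
\]
is multilinear in finite jets of $X$ and the $f_i$. Jets of exponentials span all jets of functions. By the Poincar\'e lemma, a divergence-free field is locally a sum of fields $(\p_jh)\p_i-(\p_ih)\p_j$. So it suffices to take $f_i=e^{\xi_i\cdot x}$ and $X=e^{\eta\cdot x}z$ with $z\cdot\eta=0$. With $\xi_n=-\eta-\sum_{i<n}\xi_i$, the expression is then the left side of ($*$) times an exponential.

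The homogeneous components of a solution of ($*$) are again solutions. Linear vector fields show that they are $SL(m,\R)$-invariant, so each has a weight. Finally, a germ $\ph$ with $\ph(0)=0$ and Jacobian $\pm1$ is joined to its linear part by the path $\ph(tx)/t$, which is generated by divergence-free fields. The linear part acts on $D_P$ by $(\det d\ph(0))^w$.

\step{9} {\em If $0\ne P\in\cP_n^w$, then $w\le\binom k2$, where $k=n-1$.}

Let $p_i$ and $q_i$ be the first two components of $\xi_i$, $i\le k$. Taking $\eta=se_1$ and $z=e_2$ in ($*$) and expanding in $s$ gives $\sum_{i\le k}q_i\p_{p_i}^rP=0$ for all $r\ge1$. Fix all variables other than $p$ so that all $q_i>0$ and $P$ is a nonzero polynomial in $p$. It is homogeneous of degree $w$.

The polynomials $\sum_iq_it_i^r$, $1\le r\le k$, have no common zero in $\mathbb C^k\setminus\{0\}$: group equal nonzero $t_i$ and use the Vandermonde determinant. Hence they form a regular sequence, and the quotient by their ideal has Hilbert series $\prod_{r=1}^k(1-s^r)/(1-s)$, of degree $\binom k2$. So the ideal contains all monomials of higher degree. Thus all $p$-derivatives of $P$ of order greater than $\binom k2$ vanish.

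\step{10} {\em Let $T$ be an $H(W)$-invariant $n$-linear form on $C_c^\infty(W)$, where $W$ is a box. Suppose that $T$ is local: it vanishes when the supports of its arguments have no common point. If $T$ is continuous, then $T=I_P$ for a unique $P\in\cP_n$. If instead $T$ has the symmetry in \textup{(a)}, then $T=c\int f_1\cdots f_n\,\mu$.}

In the first case the Schwartz kernel of $T$ is supported on the diagonal. By the structure theorem for distributions supported on a subspace \cite[Theorem 2.3.5]{Hor1983}, $T$ is a locally finite sum
\[
\sum_{\kappa}\big\langle a_\kappa,\,\p^{\kappa_1}f_1\cdots\p^{\kappa_{n-1}}f_{n-1}\cdot f_n\big\rangle
\]
with unique distributions $a_\kappa$. Invariance under small translations makes them constant. So $T=\int D_P(f_1,\dots,f_{n-1})f_n\mu$ for a unique polynomial $P$. By invariance and (8), $P\in\cP_n$.

In the second case we use induction on $n$, starting from (3). By locality the first $n-1$ arguments need not have compact support. Inserting $1$ in place $i<n$ gives $c_i\int\prod_{j\ne i}f_j\,\mu$ by induction, and $T(1,\dots,1,g)=c_i\int g\mu$ shows that $c_i=c$ does not depend on $i$. Subtract $c\int f_1\cdots f_n\mu$. Then $T$ vanishes if one of its first $n-1$ arguments is constant, and we must show $T=0$.

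Let the groups have sizes $k_1,\dots,k_r\ge1$, where $r<m$. Write $T[h_1,\dots,h_r;g]$ for the value of $T$ with $h_j$ in all places of group $j$ and $g$ in the last place. By (1), the functional $T[x_1,\dots,x_r;\cdot\,]$ annihilates all $\p_ig$ and
\[
(A_{1m}+k_1)g=\p_1(x_1g)-\p_m(x_mg)+k_1g.
\]
So it is zero, and the same holds in any box inside $W$. Since $r<m$, any $r$ functions with independent differentials are locally, up to constants, coordinates of a box. A partition of unity therefore gives
\[
T[h_1+sx_1,\dots,h_r+sx_r;g]=0
\]
for arbitrary $h_j$ and $g$ and all large $s$. This is a polynomial in $s$, so it vanishes at $s=0$. Polarization in each group yields $T=0$.

\step{11} {\em Proof of \textup{(a)} and \textup{(b)}.}

Let $T$ be the form induced by $G_\mu$. Say that $T$ \emph{vanishes at} $(p_1,\dots,p_n)\in M^n$ if it is zero on $\prod C_c^\infty(U_i)$ for some neighborhoods $U_i$ of the $p_i$. By partitions of unity, $T(f_1,\dots,f_n)=0$ if $T$ vanishes at every point of $\prod\supp f_i$. For a partition $\pi$, let $O_\pi$ be the set of points for which $p_i=p_j$ exactly when $i$ and $j$ lie in one block. It is connected since $m\ge2$.

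Suppose that $T$ vanishes at all points with more than $r$ distinct entries; this is vacuous for $r=n$. Let $\pi$ have $r$ blocks. Choose disjoint boxes $W_S$, $S\in\pi$, and restrict $T$ to arguments with $\supp f_i\subset W_S$ for $i\in S$. When the arguments outside $S$ are fixed, we get an $H(W_S)$-invariant form. It is local, because if the supports within $S$ have no common point, every point of $\prod\supp f_i$ has more than $r$ distinct entries. It also inherits boundedness, or the symmetry in (a). By (10), the restriction of $T$ is given by a unique element of the space $\bigotimes_{S\in\pi}\cP_{|S|}$, which is finite-dimensional by (9). In case (a) all weights are zero.

By uniqueness and (8), this element is locally constant on $O_\pi$, except that reversing the orientation of $W_S$ acts on $\cP^w_{|S|}$ by $(-1)^w$. If $M$ is oriented, it is therefore constant in positively oriented boxes. If $M$ is not orientable, move one of the $r$ points along an orientation-reversing loop avoiding the others. This shows that no odd weight occurs in any block, and again the element is constant.

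We obtain a global form $T_\pi$, a combination of products as in (b), such that $T-T_\pi$ vanishes at each point of $O_\pi$. Moreover, $T_\pi$ vanishes at all points outside $O_\pi$ having at least $r$ distinct entries. So $T-\sum_{|\pi|=r}T_\pi$ vanishes at all points with more than $r-1$ distinct entries. It is still invariant. It is bounded in case (b), and in case (a) it has the same symmetries as $T$, because the $T_\pi$ are unique. Descending to $r=0$ gives $T=\sum_\pi T_\pi$.

Such a decomposition is unique. Indeed, if $\pi$ has the largest number of blocks among the nonzero terms of a sum $\sum_\pi T_\pi$, then the sum does not vanish at the points of $O_\pi$.

\step{12} {\em If $0\ne P\in\cP_n^w$ and $w\ge2$, then $n\ge2m$.}

The definition of $\cP_n^w$ makes sense for all $m\ge1$, and we use induction on $m$. A polynomial of positive weight vanishes when all $\xi_i$ lie in a hyperplane. Hence $n\ge m+1$, which settles $m=1$. Let $m\ge2$.

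Suppose first that $P(\xi)\ne0$ at a point where two entries are linearly dependent. After a permutation and a linear transformation, we may assume that $\xi_{n-1}$ and $\xi_n$ are multiples of $e_m$. Freeze these two vectors and the last components of all the others. The result is a nonzero polynomial of weight $w$ in $n-2$ vectors of $\R^{m-1}$ with sum zero. It satisfies ($*$), since for $z,\eta\in\R^{m-1}$ the terms $i=n-1,n$ drop out. By induction, $n-2\ge2(m-1)$.

It remains to exclude that $P$ vanishes whenever two entries are dependent. Assume that it does. Fix $\xi_3,\dots,\xi_n$ with $\sigma=-\sum_{i\ge3}\xi_i\ne0$, and put
\[
Q(\zeta)=P(\zeta,\sigma-\zeta,\xi_3,\dots,\xi_n),\qquad \tilde Q(\zeta)=Q(\sigma-\zeta).
\]
Apply ($*$) with $\xi_1=a\zeta$, $\xi_2=(1-a)\zeta$ and $\eta=\sigma-\zeta$. The terms with $i\ge3$ vanish. For $\zeta\notin\R\sigma$ we can choose $z\perp\eta$ with $z\cdot\zeta\ne0$. By continuity,
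\[
a\,\tilde Q\big((1-a)\zeta\big)+(1-a)\,Q(a\zeta)=0\qquad\text{for all }a,\zeta.
\]
The parts of degree $r$ in $\zeta$ satisfy $a(1-a)^r\tilde Q_r+(1-a)a^rQ_r=0$. The two polynomials in $a$ are linearly independent unless $r=1$. So $Q$ is linear.

The same holds for every pair of entries. Regard $P$ as a polynomial in the vector $p$ of first components of the $\xi_i$, which lies in $Z=\{p\in\R^n:\sum p_i=0\}$. We have shown that its second derivative vanishes in each direction $e_i-e_j\in Z$. The squares of these vectors span the symmetric square of $Z$. Hence $P$ has degree at most one in $p$. But this degree is $w\ge2$, a contradiction.

\step{13} {\em Proof of \textup{(c)}.}

For $n<2m$ only the weights $0$ and $1$ occur, by (12). Polynomials of weight $0$ are constant. By the first fundamental theorem for $SL(m,\R)$, those of weight $1$ are combinations of determinants $\det(\xi_{i_1},\dots,\xi_{i_m})$. These give the two families of integrals in (c).

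For $n\ge2m$ we have $N=I_P$ with $P=\det(\xi_1,\dots,\xi_m)\det(\xi_{m+1},\dots,\xi_{2m})$. This polynomial has weight $2$, and it is nonzero on $\Sigma_n$: take $\xi_i=-\xi_{m+i}=e_i$ for $i\le m$ and all other entries zero. By the uniqueness in (10) and (11), $N$ is not a combination of products with factors of weight at most one. \qed

\subsection*{Dimension one}
For $M=S^1$ there are smooth invariant metrics other than the multiples of $\FR$; see \cite{BBM2016}. Automatic boundedness fails too. Each $\mu\in\Prob(S^1)$ determines a parameter $\theta\in\R/\mathbb Z$ with $\mu=|d\theta|$, up to $\theta\mapsto\pm\theta+c$. With Fourier coefficients taken in this parameter, the form
\[
G_\mu(f\mu,g\mu)=\Lambda\Big(\big(\on{Re}\hat f(k)\overline{\hat g(k)}\,\big)_{k\ge1}\Big)
\]
is symmetric and $\Diff(S^1)$-invariant for every linear functional $\Lambda$ on the space of rapidly decreasing sequences. Choose $\Lambda$ to be zero on finitely supported sequences and nonzero on $(e^{-2k})_{k\ge1}$. Then $G_\mu$ is nonzero but vanishes on trigonometric polynomials, so it is not bounded.

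Finally, if $M$ has vertices, for instance if it is an interval, then $\FR+\sum_v\ell_v\otimes\ell_v$ is a smooth $\Diff(M)$-invariant metric not proportional to $\FR$. Thus, on a compact connected manifold with corners of dimension $m\ge1$, invariance determines the Fisher--Rao metric up to scale if and only if $m\ge2$ and there are no vertices.

\end{document}
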